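\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Knot Floer homology and thin satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\hfk{\widehat{HFK}}
\newcommand\zz{\mathbb{Z}}
\newcommand\rr{\mathbb{R}}
\newcommand\ff{\mathbb{F}}
\newcommand\thk{\operatorname{th}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
We bound the knot Floer thickness of every satellite knot from below by the product of the Thurston norms of its companion and its pattern, except in one case, where the bound drops by one. We use this to bound the Turaev genus of satellites, and to prove that a prime thin knot is hyperbolic, a $(2,n)$ torus knot, or a winding number zero satellite of a trefoil. The last possibility does occur: we exhibit a prime satellite with the knot Floer homology of the alternating knot $8_3$. Thus Menasco's theorem on alternating knots fails for thin knots, and only the trefoils are responsible.
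\end{abstract}

\maketitle

\section{Introduction}

A \emph{pattern} is a knot $P$ in the solid torus $V=S^1\times D^2$ which does not lie in a ball. Identifying $V$ with a tubular neighborhood of a knot $J\subset S^3$, by means of the Seifert framing, turns $P$ into the \emph{satellite} $P(J)$ with \emph{companion} $J$. We write $w(P)\geq 0$ for the winding number of $P$, and $x(P)$ for the Thurston norm of the class in $H_2(V-\nu P,\partial)$ represented by a punctured meridian disk. For instance, $x(P)=p-1$ for a $(p,q)$ cable, and $x(P)=1$ for a Whitehead double. The norm $x(P)$ vanishes only when $P$ meets some meridian disk once, in which case $J$ is a connected summand of $P(J)$.

In this paper, we show how $x(P)$ and the genus of $J$ are reflected in the knot Floer homology of $P(J)$. Coefficients are in $\ff=\zz/2$ throughout.

\begin{definition}
Let $\delta=M-A$ be the difference of the Maslov and Alexander gradings on $\hfk(K)$. The \emph{thickness} $\thk(K)$ is the difference between the largest and smallest $\delta$-gradings in which $\hfk(K)$ is nonzero. The knot $K$ is \emph{thin} if $\thk(K)=0$.
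\end{definition}

Manolescu and Ozsv\'ath prove that quasi-alternating knots, and in particular alternating knots, are thin in both knot Floer and Khovanov homology \cite{mo}. One would like to know what these conditions mean topologically. Baldwin settles this for closed 3-braids in the quasi-alternating and Khovanov-thin cases \cite{bald}. In his classification, the closure of a periodic or reducible braid is quasi-alternating only when it is alternating. The model for such statements is Menasco's theorem that a prime alternating knot is hyperbolic or a $(2,n)$ torus knot \cite{men}. Boyer, Gordon, and Hu extend Menasco's theorem to quasi-alternating links \cite{bgh}. They show in particular that the branched double cover of a prime satellite knot is never an $L$-space, so such a knot is not Khovanov-thin either.

Their argument does not apply to knot Floer homology, and the question whether a prime satellite can be thin has been studied one family of patterns at a time. Dey proves that cables of nontrivial knots are not thin \cite{dey}, and Petkova and Wong prove the same for twisted Mazur satellites \cite{pw}. Our main theorem applies to all patterns, and is quantitative.

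\begin{theorem}\label{thm:main}
Let $P$ be a pattern and $J$ a knot of genus $g\geq 1$. Then
$$\thk(P(J))\ \geq\ (2g-1)\,x(P),$$
except possibly when $x(P)=1$ and $J$ is a fibered knot with $|\tau(J)|=g$. In that case, $\thk(P(J))\geq 2g-2$.
\end{theorem}

The main inequality is sharp in every genus (Remark \ref{rem:sharp}). The theorem leads to the following version of Menasco's theorem.

\begin{theorem}\label{thm:menasco}
Suppose that $K$ is a prime thin knot. Then $K$ is hyperbolic, a $(2,n)$ torus knot, or a satellite of a trefoil. Moreover, whenever $K=P(J)$ with $J$ nontrivial and $P$ not the core of $V$, the knot $J$ is a trefoil, $w(P)=0$, and $x(P)=1$.
\end{theorem}

The exceptions in these two theorems cannot be removed.

\begin{theorem}\label{thm:example}
There is a prime satellite knot which is thin. It has genus one, and its knot Floer homology is isomorphic, as a bigraded group, to that of the alternating knot $8_3$.
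\end{theorem}

By \cite{bgh}, the branched double cover of this knot is not an $L$-space. Its reduced Khovanov homology is therefore not thin \cite{osdouble}, and it is not quasi-alternating.

Thickness is a lower bound for the Turaev genus $g_T$ \cite{low}, which is in turn a lower bound for the dealternating number \cite{ak}. Hence Theorem \ref{thm:main} also measures how far a satellite is from alternating.

\begin{corollary}
If $J$ has genus $g\geq1$ and $x(P)\geq2$, then $g_T(P(J))\geq(2g-1)\,x(P)$. If $x(P)=1$, then $g_T(P(J))\geq 2g-2$. In particular, every companion of a prime knot of Turaev genus one, other than the knot itself, has genus one, and the corresponding pattern has norm one.
\end{corollary}

These results stop short of a topological description of thin knots. They say nothing about the hyperbolic ones, and we do not determine which patterns give thin satellites of the trefoil.

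The proof uses the immersed curves of Hanselman, Rasmussen, and Watson \cite{hrw1,hrw2}. These were applied to $(1,1)$ patterns by Chen \cite{chen}, and Hanselman's study of cosmetic surgery \cite{han} is a precedent for comparing genus with thickness by means of their gradings. We never compute the curve of the pattern. We only locate its rightmost vertex, using the Thurston norm, and intersect the curve near that vertex with the top and bottom of the curve of the companion.

\subsection*{Organization}
Section \ref{sec:curves} collects what we need about graded immersed curves. In Section \ref{sec:norm}, we relate $x(P)$ to the width of the curve of $P$. Theorem \ref{thm:main} is proved in Section \ref{sec:bound}. In Section \ref{sec:thin}, we treat satellites of the trefoil and prove Theorems \ref{thm:menasco} and \ref{thm:example}.

\section{Graded curves on a cylinder}\label{sec:curves}

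The results in this section are known. We put them in a form adapted to the $\delta$-grading.

\subsection{Chords and corners}
In the $(t,y)$-plane, let $\Lambda$ be either $\zz\times(\frac12+\zz)$ or $(\frac12+\zz)^2$. Its points are \emph{pegs}, and the vertical line $t=c$ through a peg is \emph{column $c$}. Let $Z$ be the quotient of $\rr^2-\Lambda$ by the unit vertical translation. We consider immersed curves in $Z$, including arcs which end at pegs, and we draw them in the plane up to vertical translation.

A curve is \emph{peripheral} if it is homotopic into a small neighborhood of a peg, and \emph{straight} if it is homotopic to a line which misses the pegs. All other curves are \emph{bent}. Pulling a bent curve tight gives a unique polygonal path. Its edges, called \emph{chords}, join pegs and have no pegs in their interiors. Each of its vertices is an \emph{end} or a \emph{corner}.

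A chord leaves a vertex along a \emph{ray}, which we record by its angle. At a corner $\kappa$, the curve wraps around the peg through an interval of angles
$$I(\kappa)=[r_1,r_2],\qquad r_2-r_1\geq\pi,$$
defined up to translation by $2\pi\zz$. We call $r_1$ the \emph{first} ray and $r_2$ the \emph{second}. The single ray at an end counts as both first and second. A ray is \emph{up} or \emph{down} if it is vertical, and \emph{leftward} if it lies in $(\frac\pi2,\frac{3\pi}2)$ modulo $2\pi$. We recover a smooth curve by inserting a small circular arc at each corner.

\subsection{Gradings}
Choose a closed 1-form $\omega=t\,dy+\omega_0$ on $\rr^2-\Lambda$, where $\omega_0$ is doubly periodic, is invariant under rotation by $\pi$ about a peg, and is asymptotic to $d\vartheta/2\pi$ in polar coordinates at each peg. (The conjugate differential of the Green's function of the torus will do.) The periods of $2\omega$ on $Z$ are integers. So there is a line field on $Z$, radial at the pegs, whose angle has differential $2\pi\omega$.

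A \emph{grading} of a curve is a continuous real-valued function $\phi$ on it such that $\pi\phi$ is the angle from this line field to the curve. If $\theta$ is the tangent angle, then $d\phi=d\theta/\pi-2\omega$. Near a peg, $\phi$ is in the limit an integer $d(r)$ along each ray $r$, and a half-integer $m(\kappa)$ along the arc of each corner $\kappa$. The curve turns by a right angle on entering and on leaving this arc, so
\begin{equation}\label{eq:corner}
d(r_1)=m(\kappa)+\tfrac12,\qquad d(r_2)=m(\kappa)-\tfrac12.
\end{equation}
Rotating a ray about its peg does not change its degree $d$.

Suppose a chord leaves column $c$ along the ray $r$, rises by $b$, and ends in column $c'$ along the ray $r'$. Rotation by $\pi$ about its midpoint reverses the chord and preserves $\omega_0$, so $\omega_0$ integrates to zero along it. Hence
\begin{equation}\label{eq:chord}
d(r')=d(r)-b\,(c+c').
\end{equation}
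Likewise, $\omega$ integrates to $t$ along the vertical circle with abscissa $t$ midway between two columns. Such a circle can therefore be graded only if $t=0$.

Let $\beta$ and $\gamma$ be graded curves, where $\gamma$ has no ends. A lift of $\beta$ and a lift of $\gamma$ to the universal cover of $Z$ form a \emph{linked pair} if they cross essentially. The \emph{degree} of the pair is $\lfloor\phi_\beta-\phi_\gamma\rfloor+\frac12$, evaluated at the crossing. It is unchanged when the crossing is carried along by a homotopy through transverse intersections.

Tight curves lift to geodesics in the metric completion of the universal cover, which is a CAT(0) space. So two lifts which cross at a point, and separate there in both directions, are linked. This applies when two chords cross in their interiors. It also applies in the following situation, as one sees by drawing $\beta$ closer to the peg than $\gamma$.

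\begin{lemma}\label{lem:cross}
Place a vertex $v$ of $\beta$ and a corner $\kappa$ of $\gamma$ at the same peg. Suppose that, for some translate of $I(\kappa)$, a ray $r$ of $v$ lies in the interior of $I(\kappa)$, and the other ray of $v$, if there is one, lies outside $I(\kappa)$. Then there is a linked pair of degree $d(r)-m(\kappa)$. \qed
\end{lemma}

\subsection{The pairing theorem}
We identify $\partial V$ with $\rr^2/\zz^2$ so that the meridian $\mu$ of $V$ is vertical and the longitude is horizontal. When the exterior $X$ of a knot in $S^3$ is glued to $V$, we write $\gamma_X$ for the preimage in $Z$ of the immersed multicurve of $X$ \cite{hrw1}.

\begin{proposition}\label{prop:pairing}
Let $P$ be a pattern. For one of the two choices of $\Lambda$, there is a finite collection $\beta$ of graded arcs and closed curves in $Z$, with local systems, which has the following properties.
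\begin{enumerate}
\item For any gluing, $\hfk(V\cup X,P)$ is the Floer homology of $\beta$ and $\gamma_X$. Each linked pair contributes a nonzero summand. Two components which are not homotopic, and can be made disjoint, contribute nothing.
\item For the gluing which defines $P(J)$, the curve $\gamma_X$ is graded. Up to an overall sign and shift, the $\delta$-grading of the summand of a linked pair is its degree.
\item If the longitude of $X$ is glued to $\mu$, then $\gamma_X$ is a union of horizontal translates $\gamma_s$ of a compact multicurve. Let $\alpha$ be the union of a punctured meridian disk and a Seifert surface in $X$. The relative $\mathrm{Spin}^c$ structures of generators on $\gamma_s$ and $\gamma_{s'}$ differ by a class which evaluates to $\pm(s-s')$ on $\alpha$.
\item Any straight curve in $\beta$ is the vertical circle $t=0$, and there is none unless $w(P)=0$.
\end{enumerate}
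\end{proposition}

\begin{proof}
The knot Floer homology in question is the homology of $\widehat{CFA}(V,P)\boxtimes\widehat{CFD}(X)$, compatibly with gradings; see \cite[Chapter 11]{lot}, and \cite{zar} for general gluings. Let $G$ be the grading group of the torus algebra, a central extension of $H_1(\partial V)$ by $\zz$. Combining the Maslov and Alexander gradings into $\delta$, we obtain a grading of $\widehat{CFA}(V,P)$ by the cosets of a cyclic subgroup of $G$ whose generator projects to $\mu$.

Such a grading amounts to a $\zz$-graded lift of the module to the cover of the torus algebra with deck group $H_1(\partial V)/\mu$. This cover is a graded gentle algebra, and its surface is $Z$. By the classification of Haiden, Katzarkov, and Kontsevich \cite[Theorem 4.3]{hkk}, the lifted module is a sum of graded arcs and closed curves with local systems. Its pairing with a curve is computed by intersections in minimal position; see also \cite[Section 5]{kwz} and \cite{hrw1}. This gives (1). The $H_1$ part of the grading gives (3).

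The $\zz$-grading of the algebra corresponds to a line field on $Z$. A bigon containing $k$ pegs changes the grading by $1-2k$ \cite[Section 2]{hrw2}, so this line field has winding number zero around each peg, as ours does. Its homotopy class is then determined by its winding number along one vertical circle. This number changes by $2$ each time the circle is moved across a column. Hence the two line fields are homotopic for a suitable choice of the origin of $t$. This gives (2).

Finally, a compact straight curve is a vertical circle, and we have seen that a graded one lies at $t=0$. The Alexander grading lifts $\beta$ to the cover determined by $H_1(\partial V)\to H_1(V-\nu P)$. So a vertical circle can occur only if $\mu$, which is homologous to $w(P)$ meridians of $P$, is null-homologous.
\end{proof}

\subsection{The curve of the companion}
Let $J$ have genus $g\geq1$, and put $h=g-\frac12$. We write $\gamma$ for the graded curve in Proposition \ref{prop:pairing}.(2). The following description is from \cite[Section 4]{hrw2} and \cite[Section 2]{han}.

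\begin{proposition}\label{prop:companion}
The curve $\gamma$ has a lift to the plane with these properties.
\begin{enumerate}
\item Its crossings with each column at height $A$ correspond to the generators of $\hfk(J,A)$, counted with local systems. Consecutive crossings are joined by arcs running along the left or right of the column, with one exception. The exception is a segment from height $-\tau(J)$ in one column to height $\tau(J)$ in the next, on a component with trivial local system.
\item If $\epsilon(J)=0$, this segment is part of a horizontal straight line. Otherwise it pulls tight to a \emph{slanted chord}, from height $-(\tau-\frac\epsilon2)$ to height $\tau-\frac\epsilon2$. All other chords are vertical.
\item Suppose that, at or next to the crossing of a generator $z$, the curve wraps the adjacent peg $(c,y)$ at a corner $\kappa$. Then, up to an additive constant which we take to be zero,
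\begin{equation}\label{eq:tilt}
m(\kappa)=\delta(z)-2cy.
\end{equation}
\item The graded curve $\gamma$ is invariant under rotation by $\pi$ about the origin.
\end{enumerate}
\end{proposition}

For $c=0$, formula \eqref{eq:tilt} is the usual rule for reading the gradings of $\hfk(J)$ from the curve. The term $2cy$ comes from \eqref{eq:chord}.

Since $\hfk$ detects the genus \cite{osgenus}, every corner of $\gamma$ has height in $[-h,h]$, and $\gamma$ passes over the pegs at height $h$.

\begin{definition}
A \emph{cap} is a corner of $\gamma$ at height $h$ whose interval contains an up direction in its interior. A \emph{cup} is the image of a cap under rotation by $\pi$.
\end{definition}

The generators of $\hfk(J,g)$ correspond to the up directions in the caps of one column. Each ray of a cap is down or is the slanted chord, and at least one is down. Let $\kappa^+$ be a cap and $\kappa^-$ the cup obtained from it by rotation. We write $m_c^{\pm}$ for the values of $m$ on their translates in column $c$. By \eqref{eq:tilt}, there is a constant $\delta_0$ with
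\begin{equation}\label{eq:caps}
m_c^{+}=\delta_0-2ch,\qquad m_c^{-}=\delta_0+2ch.
\end{equation}

\section{The Thurston norm of the pattern}\label{sec:norm}

Since $P$ does not lie in a ball, $V-\nu P$ is irreducible and has incompressible boundary.

\begin{lemma}\label{lem:zero}
If $x(P)=0$, then $P$ meets some meridian disk in a single point.
\end{lemma}

\begin{proof}
Take a norm-minimizing surface without disk or sphere components. After tubing together adjacent boundary curves with opposite orientations, its boundary consists of one copy of $\mu$ and $w(P)$ meridians of $P$. The component containing $\mu$ has norm zero and is not a disk. So it is an annulus joining $\mu$ to a meridian of $P$.
\end{proof}

Let $c(\beta)$ be the largest value of $|t|$ at a vertex of a bent curve in $\beta$, or zero if there is no bent curve. Note that $2c(\beta)$ is an integer.

\begin{proposition}\label{prop:norm}
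We have $x(P)\leq 2c(\beta)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Glue the exterior $X$ of a trefoil to $V$, sending its longitude to $\mu$. Let $N=(V-\nu P)\cup X$, and let $\alpha$ be as in Proposition \ref{prop:pairing}.(3). The manifold $N$ is irreducible with incompressible boundary. The Thurston norm is additive across incompressible tori \cite[Proposition 3.5]{en}, so $\alpha$ has norm $x(P)+1$.

The group $\hfk(V\cup X,P)$ is the sutured Floer homology of $N$ with two meridional sutures. For an irreducible balanced sutured manifold with toral boundary, Friedl, Juh\'asz, and Rasmussen show that the breadth of the support of sutured Floer homology in the direction of a class equals the sutured Thurston norm of that class \cite{fjr}. The latter is at least the Thurston norm. Thus there are $s,s'$ with $s-s'\geq x(P)+1$ such that $\gamma_s$ and $\gamma_{s'}$ both pair nontrivially with $\beta$.

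The trefoil has genus one, so we may index the translates in such a way that $\gamma_s$ pulls tight into the strip $|t-s|\leq\frac12$. Peripheral curves contribute nothing to the pairing, and the other curves of $\beta$ pull tight into the strip $|t|\leq c(\beta)$. Hence $|s|,|s'|\leq c(\beta)+\frac12$, and so $x(P)+1\leq 2c(\beta)+1$.
\end{proof}

\section{A lower bound on the thickness}\label{sec:bound}

Theorem \ref{thm:main} is vacuous when $x(P)=0$. Otherwise, it follows from Proposition \ref{prop:norm} and the next proposition, since $4ch=(2g-1)\cdot 2c$.

\begin{proposition}\label{prop:bound}
Suppose that $c=c(\beta)>0$. Then $\thk(P(J))\geq 4ch$, except possibly when $c=\frac12$ and $J$ is fibered with $|\tau(J)|=g$. In that case, $\thk(P(J))\geq 2g-2$.
\end{proposition}

We make two normalizations. First, replacing $P$ and $J$ by their mirror images if necessary, we assume that the slanted chord has positive slope if it exists. Then a slanted ray of a cap points down and to the left, and a slanted ray of a cup points up and to the right. Second, rotation by $\pi$ preserves both $\omega$ and $\gamma$. So we may assume that a bent curve of $\beta$ has a vertex in column $c$.

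The following two lemmas produce linked pairs at such a vertex.

\begin{lemma}\label{lem:run}
Let $v$ be a vertex of $\beta$ with a vertical ray $r$. Suppose that the other ray $r'$, if there is one, is leftward or satisfies $|r-r'|\geq2\pi$.
\begin{enumerate}
\item If $r$ is up and $\kappa$ is a cap in the column of $v$, then there is a linked pair of degree at least $d(r)-m(\kappa)$.
\item If $r$ is down and $\kappa$ is a cup in the column of $v$, then there is a linked pair of degree at most $d(r)-m(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:run}]
We prove (1), using only that $I(\kappa)$ contains an up direction, that neither ray of $\kappa$ is up, and that one of them is down. Statement (2) then follows by reflection in a horizontal line, which reverses the signs of degrees.

If $v$ is an end, Lemma \ref{lem:cross} applies at once. If $|r-r'|\geq 2\pi$, translate $I(\kappa)$ so that $r$ is its last up direction on the side of $r'$. The endpoint of $I(\kappa)$ on that side is less than $2\pi$ from $r$, so Lemma \ref{lem:cross} applies again.

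In the remaining case, we may take $r=\frac\pi2$ and $r'\in(-\frac{3\pi}2,-\frac\pi2)$. Translate $I(\kappa)$ so that a down ray of $\kappa$ is at $-\frac\pi2$. If this is the first ray of $\kappa$, then $I(\kappa)$ contains $r$ in its interior and does not contain $r'$. We obtain a pair of degree $d(r)-m(\kappa)$. If it is the second ray, then $I(\kappa)\supset[-\frac{3\pi}2,-\frac\pi2]$ contains $r'$ in its interior and does not contain $r$. By \eqref{eq:corner}, we obtain a pair of degree $d(r')-m(\kappa)=d(r)+1-m(\kappa)$.
\end{proof}

A \emph{window} is a translate of $[\frac\pi2,\frac{3\pi}2]$ by a multiple of $2\pi$.

\begin{lemma}\label{lem:left}
Let $v$ be a vertex of $\beta$ all of whose rays are leftward. Let $\kappa$ be a corner of $\gamma$ in the same column such that $I(\kappa)$ contains a window. Suppose that the first (respectively, second) ray of $\kappa$ is not leftward, and let $r$ be the second (respectively, first) ray of $v$. Then there is a linked pair of degree $d(r)-m(\kappa)$.
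\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:left}]
The two cases are symmetric, so we treat the first. Arrange that $r\in(\frac\pi2,\frac{3\pi}2)$, and that $[\frac\pi2,\frac{3\pi}2]$ is the first window in $I(\kappa)$. The first ray of $\kappa$ then lies in $[-\frac\pi2,\frac\pi2]$. If $v$ has another ray, it is leftward and at most $r-\pi$, so it is less than $-\frac\pi2$. Now apply Lemma \ref{lem:cross}.
\end{proof}

The interval of a cup contains a window, and neither of its rays is leftward. So Lemma \ref{lem:left} applies to a cup and to \emph{either} ray of $v$. A cap has a down ray, and its interval contains a window unless
$$I(\kappa)=[-\tfrac\pi2,\ \pi+\theta],\qquad\text{where }\theta=\arctan(2h).$$
We call such a cap \emph{short}. Its second ray is the slanted chord, so each column has at most one short cap, and its existence implies that $\tau(J)=g$. If every cap is short, then $\hfk(J,g)\cong\ff$, and $J$ is fibered \cite{ni}.

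\begin{proof}[Proof of Proposition \ref{prop:bound}]
Choose a cap $\kappa^+$, not short if possible, and let $\kappa^-$ be the corresponding cup. By Proposition \ref{prop:pairing}.(2), it suffices to find two linked pairs whose degrees differ by the required amount. There are four cases.

\medskip
\noindent\textbf{I.} Suppose that a bent curve of $\beta$ has a vertical chord in column $c$. Orient the curve so that this chord goes up, and extend the chord to a maximal run of consecutive chords going up. As we climb the run, each chord changes $d$ by $-2c\leq-1$, by \eqref{eq:chord}. Each intermediate corner changes $d$ by $\pm1$, by \eqref{eq:corner}.

If the run is finite, let $r_B$ be the up ray at its bottom vertex and $r_T$ the down ray at its top vertex. Then $d(r_B)-d(r_T)\geq 2c$. The run is maximal, and no vertex lies to the right of column $c$. So at each of these two vertices, the other ray is absent, leftward, or differs from the given one by a nonzero multiple of $2\pi$. Lemma \ref{lem:run} gives linked pairs of degrees
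$$D^+\geq d(r_B)-m_c^+\qquad\text{and}\qquad D^-\leq d(r_T)-m_c^-.$$
By \eqref{eq:caps}, $D^+-D^-\geq 2c+4ch$.

If the run is an entire closed curve, then the total change in $d$ is zero. This forces $c=\frac12$, and each corner must raise $d$ by one, so the curve turns clockwise around every peg. If all these corners had angle $\pi$, the curve would be the straight circle $t=0$. Hence some corner has angle at least $3\pi$. We apply Lemma \ref{lem:run} to its up ray $r_B$ and its down ray $r_T$. Since $d(r_B)-d(r_T)=1$, we get $D^+-D^-\geq 1+4ch$.

\medskip
From now on, we assume that no bent curve has a vertical chord in column $c$, and we fix a vertex $v$ in that column. All of its rays are leftward. By Lemma \ref{lem:left}, each ray $r$ of $v$ gives a linked pair of degree
\begin{equation}\label{eq:cup}
D^-=d(r)-m_c^-.
\end{equation}
If we can find a linked pair of degree $d(r)-m_c^+$ for one such ray, then we are done, by \eqref{eq:caps}.

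\medskip
\noindent\textbf{II.} If $\kappa^+$ is not short, then Lemma \ref{lem:left} provides this pair.

Suppose that $\kappa^+$ is short. Let $r\in(\frac\pi2,\frac{3\pi}2)$ be the second ray of $v$, let $\sigma$ be its chord, and let $s$ be the slope of $\sigma$. Any other ray of $v$ is less than $-\frac\pi2$. If $s<2h$, then $r<\pi+\theta$, and Lemma \ref{lem:cross} provides the pair.

Suppose next that $s=2h$. Then $\sigma$ coincides with a slanted chord of $\gamma$, and its left endpoint is a peg $q$ in column $c-1$. Assume that $\sigma$ is the first ray of $\beta$ at $q$; this includes the case of an end. By the rotational symmetry of $\gamma$, the slanted chord is the second ray of $\gamma$ at $q$, as it is at $v$. Push the slanted chord slightly below $\sigma$. Near $q$, the two lifts are then disjoint and separate from one another. Near $v$, they cross once, as in Lemma \ref{lem:cross}, and separate. So they form a linked pair of degree $d(r)-m_c^+$.

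\medskip
\noindent\textbf{III.} In the cases left over from II, the cap $\kappa^+$ is short and $s\geq 2h$. Here we use the cap in column $c-1$. Let $b=\lfloor s\rfloor\geq 2h$, and let $q$ be the peg in column $c-1$ which is $b$ units lower than $v$. Let $r^*=\arctan b$ be the ray at $q$ of the chord from $q$ to $v$. We grade this chord so that its degree at $v$ is $d(r)$. By \eqref{eq:chord},
$$d(r^*)=d(r)+b\,(2c-1).$$
We claim that there is a linked pair of degree $D^+=d(r^*)-m_{c-1}^+$. To see this, translate $\gamma$ vertically so that its cap in column $c-1$ is at $q$.

If $s$ is an integer, then $q$ is the left endpoint of $\sigma$, and $r^*\in[\theta,\frac\pi2)$ lies in the interior of $I(\kappa^+)$. If $\beta$ has another ray at $q$, there are two possibilities. Either this ray is at most $r^*-\pi<-\frac\pi2$, or it is at least $r^*+\pi$. In the second case $r^*$ is the first ray, so $s>2h$ by II, and hence $r^*+\pi>\pi+\theta$. In both cases the other ray lies outside $I(\kappa^+)$, and Lemma \ref{lem:cross} proves the claim.

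If $s$ is not an integer, then $\sigma$ crosses column $c-1$ in the gap just below $q$. There it crosses the vertical chord of $\kappa^+$, which gives a linked pair. The triangle spanned by $v$, $q$, and this crossing contains no other pegs. Pushing $\sigma$ across the triangle moves the crossing to the point where the ray $r^*$ meets the arc of $\kappa^+$. So the degree is again $D^+$.

Comparing with \eqref{eq:cup} and using \eqref{eq:caps}, we find that
$$D^+-D^-=(2c-1)(b+2h)\geq 4h\,(2c-1).$$
This is at least $4ch$ when $c\geq1$.

\medskip
\noindent\textbf{IV.} We are left with the case in which $c=\frac12$ and every cap is short. Then $\tau(J)=g$, the knot $J$ is fibered, and $\hfk(J,g)\cong\ff$ lies in Maslov grading $0$. There is nothing to prove if $g=1$, so let $g\geq2$.

Hedden and Watson show that if $\tau(J)=g$ and $\hfk_{-1}(J,g)=0$, then $\hfk_{-1}(J,g-1)\neq0$ \cite[Theorem 7]{hw}. So there is a generator $z$ in Alexander grading $g-1$ with the same $\delta$-grading $\delta_0$ as the top generator.

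Follow $\gamma$ to the left from the crossing $z$. It does not leave the column, since $g-1\neq\pm\tau(J)$. It does not go up to the only crossing at height $g$, since the slanted chord is attached to the left of that crossing. So it goes down along the left of the peg at height $h-1$. It has a corner $\kappa$ there, and $I(\kappa)$ contains a window. Both rays of $\kappa$ are vertical, because $h-1\neq\pm h$.

Lemma \ref{lem:left} now gives a linked pair of degree $d(r)-m(\kappa)$, and $m(\kappa)=\delta_0-(h-1)$ by \eqref{eq:tilt}. This degree exceeds $D^-$ by $2h-1=2g-2$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $J$ be a thin knot of genus $g\geq1$ with $\tau(J)=0$, such as a connected sum of figure-eight knots. Hedden's formula \cite[Theorem 1.2]{hed} shows that the knot Floer homology of the untwisted positive Whitehead double of $J$ is supported in $\delta$-gradings between $-g$ and $g-1$. So equality holds in Theorem \ref{thm:main} for these satellites.
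\end{remark}

\section{Thin satellites}\label{sec:thin}

\subsection{Satellites of the trefoil}
Theorem \ref{thm:main} leaves room for thin satellites only when the companion is a trefoil. We now restrict the pattern in that case.

\begin{proposition}\label{prop:trefoil}
Suppose that $J$ is nontrivial, $x(P)\geq1$, and $P(J)$ is thin. Then $J$ is a trefoil, $x(P)=1$, and $w(P)=0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:trefoil}]
By Propositions \ref{prop:norm} and \ref{prop:bound}, $x(P)=1$, $c(\beta)=\frac12$, and $J$ is a genus one fibered knot with $|\tau(J)|=1$. Thus $J$ is a trefoil, which we may take to be right-handed. Its cap is short, its slanted chord has slope $1$, and $m^-_{1/2}-m^+_{1/2}=1$.

We may apply the arguments of Section \ref{sec:bound} in either of the columns $\pm\frac12$. By part I, no bent curve of $\beta$ has a vertical chord. No bent curve has a corner either, since by \eqref{eq:cup} and \eqref{eq:corner} its two rays would give linked pairs whose degrees differ by one. So each bent curve is a single chord $\sigma$ from column $-\frac12$ to column $\frac12$. Let $s\in\zz$ be its slope, $v$ its right end, and $r$ its ray at $v$.

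If $s\leq1$, then part II gives two linked pairs whose degrees differ by one.

Suppose that $s\geq3$. Place the cap of $\gamma$ at the peg $q$ just below $v$. Its slanted chord then crosses $\sigma$ in the interior, which gives a linked pair. To find the degree, push $\sigma$ across the empty triangle spanned by $\sigma$ and $q$, so that it passes to the left of $q$ and then runs up to $v$. Its rays at $q$ are the up ray $r'=\frac\pi2$, which lies in $I(\kappa^+)$, and $\pi+\arctan(s-1)$, which does not. By \eqref{eq:chord}, $d(r')=d(r)+1$. So the degree is $d(r)+1-m^+_{1/2}$, and this exceeds \eqref{eq:cup} by two.

Since $P(J)$ is thin, it follows that every bent curve in $\beta$ is a chord of slope $2$. Now glue the exterior of the unknot to $V$ so that its curve is a line of slope $2$. The result is a knot in $S^3$, whose knot Floer homology is nonzero. This line can be made disjoint from all the bent and peripheral curves in $\beta$. Hence $\beta$ contains a straight curve, and $w(P)=0$ by Proposition \ref{prop:pairing}.(4).
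\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:menasco}]
By Thurston's theorem, $K$ is hyperbolic, a torus knot, or of the form $P(J)$ with $J$ nontrivial and $P$ not the core of $V$. The computation in \cite{oslens} shows that the thin torus knots are the $(2,n)$ torus knots.

Suppose that $K=P(J)$ as above. If $x(P)=0$, then Lemma \ref{lem:zero} shows that $P$ is the core of $V$ with a local knot tied in it. This local knot is nontrivial, so $K$ is composite, a contradiction. Hence $x(P)\geq1$, and Proposition \ref{prop:trefoil} applies.
\end{proof}

\subsection{A thin satellite}
Let $A(J,n)$ be an annulus in $S^3$ with core $J$ and framing $n$. Let $U$ be the unknot and $T$ the right-handed trefoil, and write $-J$ for the mirror image of $J$. The proof above suggests tying a trefoil into a band with framing $2$. Doing this once shifts $\delta$-gradings, and we cancel the shift by tying the opposite trefoil into a second band.

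\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $K$ be the boundary of a plumbing of $A(T,2)$ and $A(-T,-2)$. It has Seifert matrix $\left(\begin{smallmatrix}2&1\\0&-2\end{smallmatrix}\right)$, so
$$\Delta_K(t)=-4t+9-4t^{-1}.$$
Thus $K$ has genus one, and is therefore prime.

The second annulus can be placed in a small ball containing the plumbing square. So $K$ lies in a tubular neighborhood $V$ of $T$, with winding number zero. Twisting $V$ changes the framing of the first annulus, and hence the Alexander polynomial, so $K$ does not lie in a ball in $V$. Therefore $K$ is a satellite of $T$.

Let $D$ be the boundary of a plumbing of $A(T,2)$ and $A(U,-1)$. This is the $2$-twisted positive Whitehead double of $T$. Let $\mathcal F(T,i)$ be the Alexander filtration of $\widehat{CF}(S^3)$ induced by $T$. For $i=-1,0,1$, its homology is $\ff_{(-2)}$, $0$, and $\ff_{(0)}$, where subscripts are Maslov gradings. Hedden's formula \cite[Theorem 1.2]{hed} says that $\hfk_*(D,1)$ is obtained from $\bigoplus_{i=-1}^{1}H_{*-1}(\mathcal F(T,i))^2$ by deleting two generators in grading $1$. Hence
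$$\hfk(D,1)\cong\ff^2_{(-1)}\qquad\text{and}\qquad\hfk(-D,1)\cong\ff^2_{(3)}.$$
The second isomorphism follows from the first by the symmetries of $\hfk$ under mirroring and conjugation.

The knot $-D$ bounds a plumbing of $A(-T,-2)$ and $A(U,1)$. The figure-eight knot $E$ bounds a plumbing of $A(U,-1)$ and $A(U,1)$. Cheng, Hedden, and Sarkar prove that the extremal knot Floer group of a Murasugi sum of minimal Seifert surfaces is the graded tensor product of those of the summands, up to a shift which depends only on the numbers of link components \cite{chs}. The pair $K,E$ and the pair $D,-D$ are built from the same four annuli. So
$$\hfk(K,1)\otimes\hfk(E,1)\cong\hfk(D,1)\otimes\hfk(-D,1)\cong\ff^4_{(2)}.$$
Since $\hfk(E,1)\cong\ff_{(1)}$, we have $\hfk(K,1)\cong\ff^4_{(1)}$. By symmetry, $\hfk(K,-1)\cong\ff^4_{(-1)}$.

Now consider the spectral sequence from $\hfk(K)$ to $\widehat{HF}(S^3)\cong\ff_{(0)}$. Its differentials lower the Maslov grading by one and strictly lower the Alexander grading. A class of $\hfk(K,0)$ in nonzero Maslov grading could be neither the source nor the target of a differential, and it cannot survive. So $\hfk(K,0)$ lies in Maslov grading $0$, and it has rank $9$ by the formula for $\Delta_K$. Therefore
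$$\hfk(K,1)\cong\ff^4_{(1)},\qquad\hfk(K,0)\cong\ff^9_{(0)},\qquad\hfk(K,-1)\cong\ff^4_{(-1)},$$
and $K$ is thin. The alternating knot $8_3$ has the same Alexander polynomial and signature zero, so it has the same knot Floer homology \cite{mo}.
\end{proof}

\end{document}
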